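\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\calw}{\mathcal{W}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\Csc}{C_{\mathrm{P,SC}}}
\newcommand{\Cup@}{}
\newcommand{\Chi}{\overline{C}}
\newcommand{\Clo}{\underline{C}}
\newcommand{\av}[2]{\bigl\langle #1 \bigr\rangle_{#2}}
\newcommand{\EEx}{\hfill$\Diamond$}

\begin{document}
\title{A Short Proof of the Compound Capacity Theorem for Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hassani, Korada, and Urbanke characterized the compound capacity of polar codes
under successive cancellation decoding as the common limit of two monotone
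sequences of bounds. We derive their theorem from a single one-variable
inequality, assuming neither channel polarization nor any coding theorem. The
proof applies without change to an arbitrary, possibly infinite, class of
binary-input memoryless output-symmetric channels.
\end{abstract}

\section{History and Motivation}
Ar{\i}kan's polar codes \cite{Ari09} reach the capacity of every binary-input
memoryless output-symmetric (BMS) channel under successive cancellation (SC)
decoding. The positions that carry information, however, are chosen with the
channel in mind. Suppose that one code has to serve a whole class $\calw$ of BMS
channels, and that only the receiver learns which of them is in use.
Unrestricted codes then achieve the infimum of the individual capacities
\cite{BBT59}. Hassani, Korada, and Urbanke \cite{HKU09} showed that polar codes
with SC decoding can fall short of this rate. Their main result
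\cite[Thm.~5]{HKU09} encloses the best rate for a pair of channels between two
monotone sequences and states that both converge to it. This led to a study of
how the good positions of two channels overlap \cite{RSH14}, and to modified
constructions that avoid the loss \cite{HaU13,SaW13}.

The argument in \cite{HKU09} is brief because it is a reduction. Its lower
bound compares each channel with a binary erasure channel (BEC) and appeals to
the polar coding theorem for the BEC. Its convergence statement appeals to the
polarization theorem for each of the two channels. A complete proof along these
lines therefore has two further stages. One first shows that the synthetic
channels polarize, and then that the good ones improve quickly enough to
survive a union bound \cite{Ari09,ArT09}.

Both stages have since been simplified. Alsan and Telatar \cite{AlT16} proved
polarization without martingales, by means of an entropy inequality. Tal
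\cite{Tal17} gave a short treatment of the second stage, which takes almost sure
polarization as a hypothesis and uses the strong law of large numbers.
Guruswami and Xia \cite{GuX15} gave an elementary and quantitative proof, again
in two stages. Closest to the present note is the work of Mondelli, Hassani,
and Urbanke \cite{MHU16}, which builds on \cite{HAU14}. They start from a test
function that contracts by a uniform factor on $(0,1)$, and transfer the
contraction to a small power of $z(1-z)$ by a perturbation argument.

We replace both stages by inequality \eqref{equ:key} below, whose proof takes
three lines. It concerns the test function
\[
\min\{1,\,z+sz^{1/3}\}.
\]
Fractional powers of the Bhattacharyya parameter are a familiar tool
\cite{GuX15,HAU14,MHU16}, and such a power, capped at a fixed level, is used as
a supermartingale by Wang and Duursma \cite{WaD21}. The step that we have not
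seen elsewhere is to let $s$ start arbitrarily close to $0$ and grow from level
to level. While $s$ is small the function is essentially $z$, which gives the
exact rate. Once $s$ is large it detects whether $z$ is exponentially small,
which gives the error probability. No uniform contraction, limit theorem of
probability, or comparison channel is needed. We apply the inequality directly
to the worst Bhattacharyya parameter in the class, so the number of channels
plays no role.

\section{Basic Properties of Polar Codes}
We fix notation and list the elementary facts on which the proof rests. None of
them is asymptotic.

Feed a BMS channel $W$ with a uniform bit. Let $T$ be the posterior probability
of the input $1$ given the output, and put $\zeta=2\sqrt{T(1-T)}$. The capacity,
the Bhattacharyya parameter, and the error probability of the best guess of the
input are
\begin{gather*}
I(W)=1-\mathbb{E}[h_2(T)],\qquad Z(W)=\mathbb{E}[\zeta],\\
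P_e(W)=\mathbb{E}[\min\{T,1-T\}],
\end{gather*}
where $h_2$ is the binary entropy function.

\begin{definition}[Channels of Type $\sigma$]
Let $U_0,U_1$ be independent uniform bits. Send $U_0\oplus U_1$ and $U_1$ over
two independent copies of $W$, and call the outputs $Y_0,Y_1$. Then $W^0$ is the
channel from $U_0$ to $(Y_0,Y_1)$, and $W^1$ is the channel from $U_1$ to
$(Y_0,Y_1,U_0)$. For a binary string $\sigma$, set $W^{\sigma0}=(W^\sigma)^0$
and $W^{\sigma1}=(W^\sigma)^1$, starting from $W^\sigma=W$ for the empty string.
\end{definition}

These are the tree channels of \cite{HKU09}, with $0$ for a level of check nodes
and $1$ for a level of variable nodes.

\begin{fact}[One Step {\cite{Ari09,Ari10}}]
Every BMS channel $W$ satisfies
\begin{gather}
I(W^0)+I(W^1)=2I(W),\label{equ:chain}\\
Z(W^0)\leq 2Z(W)-Z(W)^2,\quad Z(W^1)=Z(W)^2,\label{equ:Zstep}\\
1-h_2(P_e(W))\leq I(W)\leq 1-Z(W)^2,\label{equ:IZ}\\
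P_e(W)\leq Z(W).\label{equ:PeZ}
\end{gather}
\end{fact}

We recall the reasons, which hold for any output alphabet. Equation
\eqref{equ:chain} is the chain rule. Given $U_0$, the channel $W^1$ offers two
independent looks at $U_1$, and $Z$ is multiplicative over independent looks.
For $W^0$ the biases $1-2T$ of the two copies multiply. Hence, with $\zeta'$ an
independent copy of $\zeta$,
\[
Z(W^0)=\mathbb{E}\sqrt{\zeta^2+\zeta'^2-\zeta^2\zeta'^2}
\leq\mathbb{E}[\zeta+\zeta'-\zeta\zeta'],
\]
since the squares of the two integrands differ by
$2\zeta\zeta'(1-\zeta)(1-\zeta')$. The left half of \eqref{equ:IZ} is Fano's
inequality. The right half follows from $h_2(t)\geq4t(1-t)$ and
$\mathbb{E}[\zeta^2]\geq Z(W)^2$; see \cite[Prop.~2]{Ari10}. Finally,
$\min\{T,1-T\}\leq\zeta$ gives \eqref{equ:PeZ}.

A polar code of length $N=2^n$ is specified by a set
$\cala\subseteq\{0,1\}^n$ of information positions, and its rate is $|\cala|/N$.
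The other positions are frozen and known to the receiver. We take all bits to be
uniform and break ties by fair coins. By symmetry, the error probability is the
same for any fixed choice of the frozen bits \cite[Sec.~VI]{Ari09}. The channel
from the bit in position $\sigma$ to the received word and the preceding bits
is $W^\sigma$ \cite{Ari09}.

Let $P_B(\cala,W)$ denote the block error probability of the SC decoder for $W$.
By considering its first wrong decision, we see that this decoder fails exactly
when some information bit would be guessed wrongly from the received word and
the \emph{true} preceding bits. The error event is thus a union of events of
probabilities $P_e(W^\sigma)$, $\sigma\in\cala$. For every $\tau\in\cala$ we
therefore have
\begin{equation}\label{equ:block}
P_e(W^\tau)\leq P_B(\cala,W)\leq\sum_{\sigma\in\cala}Z(W^\sigma).
\end{equation}

\begin{definition}[Compound Capacity of Polar Codes]
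A rate $R\geq0$ is \emph{achievable} on $\calw$ if for every $\epsilon>0$ there
are arbitrarily long polar codes $\cala$ of rate at least $R$ with
$P_B(\cala,W)\leq\epsilon$ for all $W\in\calw$. The supremum of the achievable
rates is $\Csc(\calw)$.\footnote{Allowing short codes changes nothing. If the
lengths stay bounded as $\epsilon\to0$, then one fixed code has no errors at all.
Its information positions have $P_e(W^\sigma)=0$, hence $Z(W^\sigma)=0$, for all
$W\in\calw$. By \eqref{equ:Zstep} and \eqref{equ:block}, their extensions form
arbitrarily long error-free codes of the same rate.}
\end{definition}

\section{Main Results}
Let $\calw$ be any nonempty class of BMS channels. For each type $\sigma$ we
record only the worst values in the class,
\[
I_\sigma=\inf_{W\in\calw}I(W^\sigma),\qquad
Z_\sigma=\sup_{W\in\calw}Z(W^\sigma).
\]
The maps $z\mapsto z^2$ and $z\mapsto2z-z^2$ are continuous and increasing on
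$[0,1]$. So \eqref{equ:chain}--\eqref{equ:IZ} carry over to these numbers in the
form
\begin{gather}
I_{\sigma0}+I_{\sigma1}\leq2I_\sigma,\qquad I_\sigma\leq1-Z_\sigma^2,
\label{equ:Iclass}\\
Z_{\sigma0}\leq2Z_\sigma-Z_\sigma^2,\qquad Z_{\sigma1}\leq Z_\sigma^2.
\label{equ:Zclass}
\end{gather}
Write $\av{\cdot}{n}$ for the average over $\sigma\in\{0,1\}^n$. Adding the two
inequalities in \eqref{equ:Zclass} shows that $\av{Z_\sigma}{n}$ is
non-increasing in $n$. Call its limit $z_\infty$.

The whole difficulty lies in the following lemma. It says that this limit is
unchanged if we magnify every $Z_\sigma$ by $3^n$ and cap the result at $1$.

\begin{lemma}[Magnification]\label{lem:magnify}
For any numbers $Z_\sigma\in[0,1]$ that satisfy \eqref{equ:Zclass},
\[
\lim_{n\to\infty}\av{\min\{1,3^nZ_\sigma\}}{n}=z_\infty.
\]
\end{lemma}
\begin{IEEEproof}
The function $\rho(z)=\frac12\bigl(z^{1/3}+(2-z)^{1/3}\bigr)$ has a positive
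derivative on $(0,1)$, so it increases strictly from $\rho(0)=4^{-1/3}$ to
$\rho(1)=1$. For $s>0$ define
\[
f_s(z)=\min\{1,\,z+sz^{1/3}\},\qquad
s^+=\frac{s}{\rho\bigl(\frac1{1+s}\bigr)}.
\]
We claim that, for all $z\in[0,1]$,
\begin{equation}\label{equ:key}
\tfrac12\bigl(f_{s^+}(z^2)+f_{s^+}(2z-z^2)\bigr)\leq f_s(z).
\end{equation}
The left side is at most $1$. If $z\geq\frac1{1+s}$, then
$z+sz^{1/3}\geq(1+s)z\geq1$ and the right side equals $1$. If $z<\frac1{1+s}$,
then dropping the caps bounds the left side by
$z+s^+\rho(z)z^{1/3}\leq z+sz^{1/3}$. This proves \eqref{equ:key}.

Fix $m\geq0$ and $\delta>0$. Put $s_m=\delta$ and $s_{n+1}=s_n^+$ for $n\geq m$.
Each $f_s$ is non-decreasing, so \eqref{equ:Zclass} and \eqref{equ:key} give,
for all $n\geq m$,
\begin{equation}\label{equ:iterate}
\av{f_{s_n}(Z_\sigma)}{n}\leq\av{f_{\delta}(Z_\sigma)}{m}
\leq\av{Z_\sigma}{m}+\delta.
\end{equation}

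The ratio $s^+/s$ exceeds $1$ and increases with $s$. Hence $s_n\to\infty$, and
consequently $s_{n+1}/s_n\to1/\rho(0)=4^{1/3}$. For all large $n$ we thus have
$s_n\geq3^{n/3}$, and then
\[
f_{s_n}(z)\geq\min\{1,(3^nz)^{1/3}\}\geq\min\{1,3^nz\}\geq z.
\]
By \eqref{equ:iterate}, for all large $n$ the average in the lemma lies between
$z_\infty$ and $\av{Z_\sigma}{m}+\delta$. Now let $\delta\to0$ and $m\to\infty$.
\end{IEEEproof}

We can now prove the theorem. For $\calw=\{P,Q\}$ the infimum and the supremum
are a minimum and a maximum, and the statement is exactly
\cite[Thm.~5]{HKU09}.

\begin{theorem}[Bounds on the Compound Rate]\label{the:main}
Let $\calw$ be a nonempty class of BMS channels, and for $n\geq0$ let
\begin{align*}
\Chi_n&=\frac1{2^n}\sum_{\sigma\in\{0,1\}^n}\inf_{W\in\calw}I(W^\sigma),\\
\Clo_n&=1-\frac1{2^n}\sum_{\sigma\in\{0,1\}^n}\sup_{W\in\calw}Z(W^\sigma).
\end{align*}
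Then $\Clo_n\leq\Csc(\calw)\leq\Chi_n$ for every $n$. The sequence $\Clo_n$ is
non-decreasing, the sequence $\Chi_n$ is non-increasing, and both converge to
$\Csc(\calw)$.
\end{theorem}
\begin{IEEEproof}
We have $\Chi_n=\av{I_\sigma}{n}$ and $\Clo_n=1-\av{Z_\sigma}{n}$, so
monotonicity follows from \eqref{equ:Iclass} and \eqref{equ:Zclass}.

For the upper bound, let $R$ be achievable and let $0<\epsilon\leq\frac12$. Take
a code $\cala$ of length $2^k$, $k\geq n$, with rate at least $R$ and error
probability at most $\epsilon$ on all of $\calw$. By \eqref{equ:block} and
\eqref{equ:IZ}, every $\sigma\in\cala$ has $I_\sigma\geq1-h_2(\epsilon)$. Hence
\[
R\,(1-h_2(\epsilon))\leq\Chi_k\leq\Chi_n,
\]
and $\epsilon\to0$ gives $R\leq\Chi_n$.

For the lower bound, use the codes
\[
\cala_k=\{\sigma\in\{0,1\}^k:Z_\sigma<3^{-k}\}.
\]
By \eqref{equ:block}, their error probability is at most $(2/3)^k$ on every
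channel in $\calw$. Each frozen position has $\min\{1,3^kZ_\sigma\}=1$, so the
rate of $\cala_k$ is at least $1-\av{\min\{1,3^kZ_\sigma\}}{k}$. By
Lemma~\ref{lem:magnify} this expression tends to $1-z_\infty$. Thus
$\Csc(\calw)\geq1-z_\infty\geq\Clo_n$.

For convergence, \eqref{equ:Iclass} gives
\begin{equation}\label{equ:gap}
\Chi_n-\Clo_n\leq\av{Z_\sigma-Z_\sigma^2}{n}.
\end{equation}
Since $2z-z^2\leq\min\{1,2z\}$, for $n\geq1$ the right side is at most
\[
\av{\min\{1,3^nZ_\sigma\}}{n}-\av{Z_\sigma}{n},
\]
which tends to $0$ by Lemma~\ref{lem:magnify}.
\end{IEEEproof}

Remark: The exponent $\frac13$ is chosen so that the magnification outgrows the
block length $2^n$. With exponent $\frac1\ell$, $\ell\geq3$, the same proof
allows $K^n$ in place of $3^n$ for any $1\leq K<2^{\ell-1}$. The error
probability can therefore be made to decay like any fixed negative power of $N$.
The argument does not give the decay $2^{-N^\beta}$, $\beta<\frac12$, of
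\cite{ArT09}, which the theorem does not require.

\begin{example}[A Single Channel]
If $\calw=\{W\}$, then \eqref{equ:chain} gives $\Chi_n=I(W)$ for all $n$, and so
$\Csc(\calw)=I(W)$. The fact that polar codes achieve capacity is thus a
consequence of the proof above.
\EEx
\end{example}

\begin{example}[A Strict Loss {\cite{HKU09}}]
Let $P$ be the BEC$(\frac12)$ and let $Q$ be the binary symmetric channel (BSC)
with crossover probability $p\approx0.11$, where $h_2(p)=\frac12$. Both have
capacity $\frac12$. Now $P^0$ is a BEC$(\frac34)$ and $Q^0$ is a
BSC$(2p(1-p))$. Together with \eqref{equ:chain} this gives
\begin{center}
\begin{tabular}{c|cc}
$\sigma$ & $0$ & $1$\\ \hline
$I(P^\sigma)$ & $0.25$ & $0.75$\\
$I(Q^\sigma)$ & $0.2865$ & $0.7135$
\end{tabular}
\end{center}
to four decimals. Hence $\Csc(\{P,Q\})\leq\Chi_1\approx0.482$, strictly below
the unrestricted compound capacity $\frac12$.
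\EEx
\end{example}

\section{A Universal Bound on the Gap}
The proof of Theorem~\ref{the:main} is complete. As a supplement, we bound the
speed of convergence independently of the class. We borrow the device of
telescoping a quadratic from \cite{AlT16}, and make no attempt to optimize the
result.

\begin{corollary}[Gap versus $n$]\label{cor:gap}
For every nonempty class $\calw$ and every $n\geq0$,
\[
\Chi_n-\Clo_n\leq\frac1{\sqrt{n+1}}.
\]
\end{corollary}
\begin{IEEEproof}
Let $\phi(z)=2z-z^2$. The points $z^2$ and $2z-z^2$ lie at distance $z-z^2$ on
either side of $z$, so
\[
\tfrac12\bigl(\phi(z^2)+\phi(2z-z^2)\bigr)=\phi(z)-(z-z^2)^2.
\]
Since $\phi$ is increasing on $[0,1]$, \eqref{equ:Zclass} yields
\[
\av{(Z_\sigma-Z_\sigma^2)^2}{k}\leq
\av{\phi(Z_\sigma)}{k}-\av{\phi(Z_\sigma)}{k+1}.
\]
For $k\leq n$, monotonicity, \eqref{equ:gap}, and the Cauchy--Schwarz inequality
show that the left side is at least $(\Chi_n-\Clo_n)^2$. Sum over $k=0,\dots,n$
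and use $0\leq\phi\leq1$.
\end{IEEEproof}

\begin{example}[All BMS Channels of Capacity $\frac12$]
For this infinite class, the bounds obtained in \cite{HKU09} are about $0.404$
and $0.482$. The convergence proof given there discards the unpolarized
positions of each channel in turn, and so does not cover the class. By
Theorem~\ref{the:main} and Corollary~\ref{cor:gap}, the $2^n$ suprema $Z_\sigma$
at level $n$ determine its compound rate to within $1/\sqrt{n+1}$.
\EEx
\end{example}

\section{Conclusion and Open Problems}
The compound capacity theorem of \cite{HKU09} follows, for any class of BMS
channels, from the one-step relations of the polar transform and inequality
\eqref{equ:key}. Polarization and its required speed come out of that inequality
together.

We leave two questions. The first is how to evaluate the suprema $Z_\sigma$
efficiently over all channels of a given capacity, which would turn
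Corollary~\ref{cor:gap} into a practical numerical procedure. The second is
whether an equally simple family of test functions yields the error probability
$2^{-N^\beta}$ in one pass.

\end{document}
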